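# An elementary proof of the Lin–Wang congruence for Ohtsuki invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wang proved that the first two Ohtsuki invariants of an integral homology 3-sphere satisfy $\lambda_1\equiv2\lambda_2 \pmod{24}$. We deduce this directly from the definition of the $SO(3)$ quantum invariant, using the Kauffman bracket and classical special values of the Jones polynomial. The proof needs neither finite type invariants nor quantum groups.

## 1. Introduction

Let $1+\lambda_1(M)(q-1)+\lambda_2(M)(q-1)^2+\cdots$ be the Ohtsuki series [O] of an oriented integral homology 3-sphere $M$.

**Theorem 1** (Lin–Wang [LW2]). *For every such $M$, the numbers $\lambda_1(M)$ and $\lambda_2(M)$ are integers, and*
$$\lambda_1(M)\equiv 2\lambda_2(M)\pmod{24}.$$

### Earlier proofs

The original proof computes Fermat limits of weighted Gauss sums to obtain a surgery formula for $\lambda_2$ [LW1], and checks the congruence for surgeries on knots. It then uses the theorem that $\lambda_2$ has finite type 6 [KS], together with the structure theory of finite type invariants, to reduce to one further manifold. That case is treated by a Kirby calculus argument whose details are left to the reader.

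The shortest derivation I know of is Habiro's [H, §12], which also gives infinitely many further congruences. It evaluates his unified invariant $J_M$ at roots of unity of small order. That step is brief, but it rests on the main theorems of [H]. These require completed integral forms of $U_h(sl_2)$ and their centres, the universal invariant of bottom tangles, and a cyclotomic divisibility theorem for all algebraically split links. They also require identifying $J_M$ with the quantum invariants at roots of unity.

### What is new

The contribution of this paper is a short proof that needs none of this theory. We present $M$ by surgery on a *boundary link*. To second order, only knots and two-component boundary links then contribute to the quantum invariant, and classical facts about the Jones polynomial suffice for these. Put $\omega=e^{2\pi i/3}$. We prove the following.

**Theorem 2.** *For every $M$ there is a Laurent polynomial $T\in\mathbb Z[q^{\pm1}]$, given explicitly by (7) below, such that*
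$$\lambda_1(M)=T'(1),\qquad 2\lambda_2(M)=T''(1),\qquad T(1)=T(-1)=T(\omega)=0,\qquad T(i)\in\mathbb R .$$

*Proof of Theorem 1 from Theorem 2.* Write $T=\sum a_nq^n$. Then $\lambda_1=\sum n\,a_n$ and $\lambda_2=\sum\binom n2a_n$ are integers, and
$$2\lambda_2-\lambda_1=\sum_n n(n-2)\,a_n. \tag{1}$$
Since $q^3-1$ divides $T$, the $a_n$ sum to zero over each residue class of $n$ mod 3. So (1) is divisible by 3.

Let $s_1$ and $s_3$ be the sums of the $a_n$ over $n\equiv1$ and $n\equiv3 \pmod 4$. Then
$$s_1+s_3=\tfrac12\big(T(1)-T(-1)\big)=0,\qquad s_1-s_3=\operatorname{Im}T(i)=0 .$$
For $n\equiv0,1,2,3\pmod4$ we have $n(n-2)\equiv0,-1,0,3\pmod 8$ respectively. So (1) is congruent to $-s_1+3s_3=0$ mod 8. ∎

As $(q+1)(q^3-1)$ divides $T$, we also recover the known facts $\lambda_1\in6\mathbb Z$ [Mu2] and $\lambda_2\in3\mathbb Z$ [LW1].

### Sources of the ingredients

The auxiliary results are known in substance, and all are proved here. Lemma 8 is Habiro's formula for the twist element ([H, §9]; see also [Mas]). The idea of reading congruences from values at small roots of unity is also his. The proofs of Lemma 5 and Proposition 6 adapt Tsuji's computations with the augmentation ideal of a skein algebra [T1, §5], [T2, §3]; for Lemma 5 see also [MW]. A stronger form of Corollary 7 was proved by Suzuki [Su] using quantum groups.

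## 2. Definitions and classical facts

### The bracket

Put
$$v=A^2,\quad q=A^4,\quad \delta=v+v^{-1},\quad \{k\}=v^k-v^{-k},\quad [k]=\{k\}/\{1\},\quad h=A+1.$$
Note that $h$ divides $A-A^{-1}$ and every $\{k\}$.

The Kauffman bracket $\langle L\rangle\in\mathbb Z[A^{\pm1}]$ of a framed link in $S^3$ is determined by
$$\langle\emptyset\rangle=1,\qquad\langle L\sqcup\bigcirc\rangle=-\delta\langle L\rangle,\qquad\langle L\rangle=A\langle L_0\rangle+A^{-1}\langle L_\infty\rangle,$$
where $L_0,L_\infty$ are the two smoothings of a crossing. A change of framing multiplies the bracket by a power of $-A^3$. At $A=-1$, every knot has bracket $-2$.

For a link $L=K_1\cup\dots\cup K_m$ and $\mathbf n=(n_1,\dots,n_m)$, put $|\mathbf n|=\sum n_j$. Let $L^{\mathbf n}$ be the 0-framed link obtained by replacing each $K_j$ by $n_j$ parallel copies with mutual linking number zero. For polynomials $p_j(z)$, define $\langle p_1,\dots,p_m\rangle_L$ multilinearly by
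$$\langle z^{n_1},\dots,z^{n_m}\rangle_L=(-1)^{|\mathbf n|}\langle L^{\mathbf n}\rangle .$$

### The invariants

Let $r=2d+1\ge7$ be prime and let $\zeta=e^{2\pi i/r}$. Let $\xi$ be the $r$-th root of unity with $\xi^4=\zeta$. Working *at level $r$* means setting $A=-\xi$, so that $q=\zeta$.

Let $E_k(z)$ be the Chebyshev polynomial of degree $k-1$ with $E_k(x+x^{-1})=(x^k-x^{-k})/(x-x^{-1})$. At level $r$, put
$$\Omega_f(z)=\frac{\sum_{k=1}^d\xi^{f(k^2-1)}[k]\,E_k(z)}{\sum_{k=1}^d\xi^{f(k^2-1)}[k]^2}\qquad(f=\pm1).$$
Suppose $M$ is obtained by surgery on $L$, with framings $f_j=\pm1$ and all linking numbers zero. Its $SO(3)$ quantum invariant [KM, BHMV] is
$$\tau_r(M)=\langle\Omega_{f_1},\dots,\Omega_{f_m}\rangle_L. \tag{2}$$
This is the normalization used in [LW2]. The Ohtsuki invariants $\lambda_1,\lambda_2$ are the rational numbers such that, for all large primes $r$,
$$\tau_r(M)\equiv1+\lambda_1(\zeta-1)+\lambda_2(\zeta-1)^2 \pmod{(\zeta-1)^3\,\mathbb Z_{(r)}[\zeta]}. \tag{3}$$
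They are unique because the quotient ring is $\mathbb F_r[x]/(x^3)$, with $x=\zeta-1$. Their existence will follow from our proof.

### Boundary links

A *boundary link* is a link whose components bound disjoint Seifert surfaces. Its linking numbers vanish. If $L$ is a boundary link, then so is $L^{\mathbf n}$, as one sees by taking parallel copies of the surfaces. The next lemma is well known (see [Mat]).

**Lemma 3.** *Every oriented integral homology sphere is obtained by surgery on a boundary link in $S^3$ with framings $\pm1$.*

*Proof.* It is standard that every such manifold is reached from $S^3$ by a sequence of $\pm1$-surgeries on knots in homology spheres [Sa]. We use induction on the length of the sequence.

Suppose $M'$ is obtained by $\pm1$-surgery on a boundary link $L$. The Seifert surfaces of $L$ extend to disjoint Seifert surfaces for the cores of the surgery tori in $M'$. So the tori and the thickened surfaces together form a regular neighbourhood $U$ of a graph. A Seifert surface $F$ of the next knot $K\subset M'$ can also be shrunk into a small neighbourhood of a graph. By general position we can isotope $F$ off $U$. Then $L\cup K$ is a boundary link in $S^3$, and $F$ defines the zero framing of $K$ in both $M'$ and $S^3$. ∎

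### Special values of the Jones polynomial

For a 0-framed link $L$ with $\mu$ components and all linking numbers zero, put $X_L=\langle L\rangle/(-\delta)^{\mu}$. This is the Jones polynomial of $L$ at $t=q^{-1}$, divided by that of the $\mu$-component unlink. We use the following classical facts ([J, §12], [Mu1], [Li]).

* $(q+1)^{\mu-1}X_L$ lies in $\mathbb Z[q^{\pm1}]$, and its value at $q=-1$ is $\pm\det L$.
* $X_L(\omega)=1$ and $X_L(i)=(-1)^{\operatorname{Arf}L}$.
* For a knot $K$, $(q-1)^2$ divides $X_K-1$.

**Lemma 4.** *If $L=K\cup K'$ is a two-component boundary link, then $X_L\in\mathbb Z[q^{\pm1}]$ and $X_L(i)=X_K(i)X_{K'}(i)$.*

*Proof.* Join disjoint Seifert surfaces of $K$ and $K'$ by a thin tube. The meridian of the tube gives a zero row and column in the Seifert matrix, so $\det L=0$. The mod 2 quadratic form of the new surface is the orthogonal sum of the forms of the two old surfaces and a zero form. So $\operatorname{Arf}L=\operatorname{Arf}K+\operatorname{Arf}K'$. ∎

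## 3. The order of vanishing for boundary links

**Lemma 5.** *Let $G$ be a group, and let $\varphi\colon G\to\mathbb Q$ satisfy $\varphi(ab)=\varphi(ba)$ and*
$$\varphi(ab)+\varphi(ab^{-1})=2\varphi(a)+2\varphi(b) \tag{4}$$
*for all $a,b\in G$. Then $\varphi$ vanishes on $[G,G]$.*

*Proof.* By (4), $\varphi(1)=0$ and $\varphi(b^{-1})=\varphi(b)$. Extend $\varphi$ and the map $a\mapsto\bar a=a^{-1}$ linearly to $\mathbb QG$. Let $I$ be the ideal spanned by the elements $a-1$.

Identity (4) says that $\varphi(x\bar y)=-\varphi(xy)$ for $x=a-1$ and $y=b-1$. So this holds for all $x,y\in I$. By cyclic invariance, barring any one factor in a product of at least two elements of $I$ changes the sign of $\varphi$. Hence, for $x,y,w\in I$,
$$\varphi(xyw)=-\varphi(x\,\overline{yw})=-\varphi(x\bar w\bar y)=-\varphi(xwy).$$
In a product of four elements of $I$, swapping two adjacent factors therefore changes the sign of $\varphi$. A cyclic rotation consists of three such swaps, and it also preserves $\varphi$. So $\varphi(I^4)=0$.

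Since $ab-ba=(a-1)(b-1)-(b-1)(a-1)$, the ring $\mathbb QG/I^2$ is commutative. Thus for $u\in[G,G]$, both $u-1$ and $u^{-1}-1$ lie in $I^2$. Therefore $0=\varphi\big((u-1)(u^{-1}-1)\big)=-2\varphi(u)$. ∎

For a framed knot $K$, let $\hat K$ be the formal combination $K+\delta\,\emptyset$. For a framed link $L$, let $\hat L$ be the result of replacing each component $K$ by $\hat K$ and expanding multilinearly.

**Proposition 6.** *Let $L$ be a framed link with $n$ components. Suppose that $p$ of them are 0-framed and bound Seifert surfaces disjoint from each other and from the remaining components. Then $h^{n+p}$ divides $\langle\hat L\rangle$.*

*Proof.* **The case $p=0$.** We use induction on $n$. If the components lie in disjoint balls, then $\langle\hat L\rangle=\prod_K(\langle K\rangle+\delta)$, and each factor vanishes at $A=-1$.

Any link can be brought to this form by changing crossings between distinct components. Such a change alters $\langle\hat L\rangle$ by
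$$\pm(A-A^{-1})\,\langle(K_0-K_\infty)\cup\hat L''\rangle .$$
Here $K_0,K_\infty$ are the knots obtained from the two components by smoothing the crossing, and $L''$ consists of the other $n-2$ components. Since $K_0-K_\infty=\hat K_0-\hat K_\infty$, induction shows that this difference is divisible by $h\cdot h^{n-1}$.

**The case $p>0$.** We use induction on $p$, for all $n$ at once. Put $N=n+p$. Write $L=K\cup L'$, where $K$ bounds one of the $p$ surfaces. Let $H$ be a regular neighbourhood of that surface, disjoint from $L'$ and from the other surfaces. For framed links $W\subset H$, define
$$D(W)=\langle W\cup\hat L'\rangle-\langle W\rangle\langle\hat L'\rangle,$$
and extend $D$ linearly. Then $D(\emptyset)=0$, and $D$ obeys the same skein and framing relations as the bracket.

If $W$ has $k$ components, the induction hypothesis shows that both terms of $D(\hat W)$ are divisible by $h^{N-2+k}$. For disjoint knots $\alpha,\beta\subset H$, the cases $k=1$ and $k=2$ read
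$$h^{N-1}\mid D(\alpha),\qquad h^N\mid D(\alpha\cup\beta)+\delta D(\alpha)+\delta D(\beta).$$
So for $W$ with one or two components we may define $\varphi(W)$ as the value of $D(W)/h^{N-1}$ at $A=-1$. It is independent of framing. It satisfies
$$\varphi(\alpha\cup\beta)=-2\varphi(\alpha)-2\varphi(\beta),\qquad\varphi(W)=-\varphi(W_0)-\varphi(W_\infty), \tag{5}$$
the second relation holding whenever all three links have at most two components.

The second relation applies to any self-crossing of a knot, and its right side does not depend on which strand is on top. So $\varphi(\alpha)$ depends only on the free homotopy class of $\alpha$ in $H$. Thus $\varphi$ defines a class function on $G=\pi_1(H)$.

Given $a,b\in G$, represent them by disjoint knots that cross near the base point. The two smoothings of this crossing represent $ab$ and $ab^{-1}$. So (5) gives (4).

Since $K$ bounds a surface in $H$, it represents an element of $[G,G]$. By Lemma 5, $\varphi(K)=0$. Hence $h^N$ divides
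$$D(K)=D(\hat K)=\langle\hat L\rangle-\langle\hat K\rangle\langle\hat L'\rangle .$$
Finally, $h^2$ divides $\langle\hat K\rangle=\delta(1-X_K)$, and $h^{N-2}$ divides $\langle\hat L'\rangle$ by induction. So $h^N$ divides $\langle\hat L\rangle$. ∎

Now put
$$z_l=v^{2l+1}+v^{-2l-1},\qquad P_n(z)=\prod_{l=0}^{n-1}(z-z_l).$$
Then $z_0=\delta$ and $z_j-z_l=\{j-l\}\{j+l+1\}$.

**Corollary 7.** *If $L$ is a boundary link, then $h^{2|\mathbf n|}$ divides $\langle P_{n_1},\dots,P_{n_m}\rangle_L$.*

*Proof.* Since $h^2$ divides $z_l-\delta$, we can write $P_n$ as a combination of the powers $(z-\delta)^k$, $k\le n$, with coefficients divisible by $h^{2(n-k)}$. Moreover
$$\langle(z-\delta)^{k_1},\dots,(z-\delta)^{k_m}\rangle_L=(-1)^{|\mathbf k|}\big\langle\widehat{L^{\mathbf k}}\big\rangle .$$
As $L^{\mathbf k}$ is a 0-framed boundary link, Proposition 6 shows that this is divisible by $h^{2|\mathbf k|}$. ∎

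## 4. Expanding $\Omega_f$

For $f=\pm1$, put
$$c_n^f=\prod_{l=0}^{n-1}\frac{-f\,v^{-f(l+2)}}{\{l+1\}} .$$

**Lemma 8.** *At level $r=2d+1$, we have $\Omega_f=\sum_{n=0}^{d-1}c_n^fP_n$.*

*Proof.* Both sides have degree less than $d$, and the points $z_0,\dots,z_{d-1}$ are distinct. So it suffices to show that both sides equal $q^{-fj(j+1)}$ at $z_j$, for $0\le j<d$.

*Left side.* We have $E_k(z_j)=\{k(2j+1)\}/\{2j+1\}$. Hence
$$\Omega_f(z_j)=\frac{S_j/\{2j+1\}}{S_0/\{1\}},\qquad\text{where}\quad S_j=\sum_{k=1}^d\xi^{fk^2}\{k\}\{k(2j+1)\}.$$
The summand is even in $k$ and vanishes at $k=0$, so $S_j$ is half the sum over all $k$ mod $r$. Also
$$\{k\}\{k(2j+1)\}=q^{k(j+1)}+q^{-k(j+1)}-q^{kj}-q^{-kj}.$$
Completing the square gives $\sum_{k\bmod r}\xi^{fk^2}q^{sk}=\gamma\,q^{-fs^2}$ for every integer $s$. Here $\gamma=\sum_{k\bmod r}\xi^{fk^2}$ is a Gauss sum, of absolute value $\sqrt r$. Therefore
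$$S_j=\gamma\big(q^{-f(j+1)^2}-q^{-fj^2}\big)=-f\gamma\,v^{-f}\,\{2j+1\}\,q^{-fj(j+1)},$$
and so $\Omega_f(z_j)=q^{-fj(j+1)}$.

*Right side.* The $q$-binomial theorem, in the form $x^j=\sum_n\binom jn_q(x-1)(x-q)\cdots(x-q^{n-1})$, says that
$$x^j=\sum_{n=0}^j\ \prod_{l=0}^{n-1}\frac{(q^{j-l}-1)(x-q^l)}{q^{l+1}-1}.$$
Put $x=q^{-j-1}$. The $l$-th factor becomes
$$-v^{-l-2}\,\frac{\{j-l\}\{j+l+1\}}{\{l+1\}}=-v^{-l-2}\,\frac{z_j-z_l}{\{l+1\}} .$$
Thus $q^{-fj(j+1)}=\sum_{n=0}^jc_n^fP_n(z_j)$ for $f=1$. Replacing $v$ by $v^{-1}$ gives the case $f=-1$. Since $P_n(z_j)=0$ for $n>j$, this completes the proof. ∎

## 5. Proof of Theorem 2

By Lemma 3, $M$ is obtained by surgery on a boundary link $L=K_1\cup\dots\cup K_m$ with framings $f_j=\pm1$. By (2) and Lemma 8,
$$\tau_r(M)=\sum_{0\le n_1,\dots,n_m<d}c_{n_1}^{f_1}\cdots c_{n_m}^{f_m}\,\langle P_{n_1},\dots,P_{n_m}\rangle_L. \tag{6}$$
At level $r$, the elements $h=1-\xi$ and $\{1\},\dots,\{d\}$ are unit multiples of $\zeta-1$ in $\mathbb Z[\zeta]$. By Corollary 7, the term of (6) indexed by $\mathbf n$ is therefore divisible by $(\zeta-1)^{2|\mathbf n|-|\mathbf n|}=(\zeta-1)^{|\mathbf n|}$. So only the terms with $|\mathbf n|\le2$ matter in (3). The term $\mathbf n=0$ equals 1.

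**The terms with $|\mathbf n|=1,2$.** Write $X_j$, $X_{jk}$ and $X_{jj}$ for the polynomials $X$ of $K_j$, of $K_j\cup K_k$ (where $j<k$), and of two 0-framed parallel copies of $K_j$. Put
$$B_j=X_j-1,\qquad B_{jk}=X_{jk}-X_j-X_k+1,\qquad B_{jj}=X_{jj}-1-(q+q^{-1})(X_j-1).$$
By Lemma 4, these all lie in $\mathbb Z[q^{\pm1}]$. Since $P_1=z-\delta$ and $P_2=z^2-\delta^2-\delta(q+q^{-1})(z-\delta)$, we have
$$\langle P_1\rangle_{K_j}=\delta B_j,\qquad\langle P_1,P_1\rangle_{K_j\cup K_k}=\delta^2B_{jk},\qquad\langle P_2\rangle_{K_j}=\delta^2B_{jj}.$$
Put also
$$u_j=\delta c_1^{f_j}=-f_j\,q^{-f_j}\,\frac{q+1}{q-1},\qquad w_j=\delta^2c_2^{f_j}=q^{(1-5f_j)/2}\,\frac{q+1}{(q-1)^2}.$$
The terms of (6) with $|\mathbf n|=1,2$ then add up to $T(\zeta)$, where
$$T(q)=\sum_ju_jB_j+\sum_{j<k}u_ju_kB_{jk}+\sum_jw_jB_{jj}. \tag{7}$$
This function does not depend on $r$. We evaluate it at the four required points.

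* **At $q=1$.** At $A=-1$, $\delta$ is nonzero and $q-1$ has a simple zero. So Corollary 7 shows that $(q-1)^2$ divides $B_j$, and that $(q-1)^4$ divides $B_{jk}$ and $B_{jj}$. The quotients have integer coefficients, because $q-1$ is monic. Hence $T\in\mathbb Z[q^{\pm1}]$ and $T(1)=0$.

* **At $q=-1$.** All the $u_j$ and $w_j$ vanish, so $T(-1)=0$.

* **At $q=\omega$.** Every $X$ equals 1, so every $B$ vanishes and $T(\omega)=0$.

* **At $q=i$.** Here $u_j=1$ and every $X$ equals $\pm1$, so the first two sums in (7) are real. By Lemma 4, $X_{jj}(i)=X_j(i)^2=1$. Since $i+i^{-1}=0$, this gives $B_{jj}(i)=0$. So $T(i)$ is real.

Finally, for every prime $r\ge7$ we have shown that
$$\tau_r(M)\equiv1+T(\zeta)\equiv1+T'(1)(\zeta-1)+\tfrac12T''(1)(\zeta-1)^2\pmod{(\zeta-1)^3}.$$
Comparison with (3) gives $\lambda_1(M)=T'(1)$ and $2\lambda_2(M)=T''(1)$. This proves Theorem 2, and hence Theorem 1. ∎
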